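\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Rib}{\operatorname{Rib}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Ribbonlength, aspect ratio and bridge number of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a universal factor, how long a strip of paper must be in order to tie a given knot.

First, we prove that the folded ribbonlength of a non-trivial knot lies between $0.56$ and $2\sqrt3$ times its bridge number. In particular, ribbonlength is unbounded, and the optimal upper exponent in the ribbonlength crossing number problem is $1$. On the other hand, every $2$-bridge knot has ribbonlength less than $7$.

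Next, we prove the corresponding theorem for smooth paper bands in $3$-space.

Finally, we discuss connected sums and satellites, and compare ribbonlength with trunk and representativity.
\end{abstract}

\maketitle

\section{Introduction}

Tie a knot $K$ in a strip of paper of width one and join the ends. The least length that suffices is an invariant of $K$. It is the ``ribbonlength'' if the strip is folded flat, and the ``aspect ratio'' if the strip is bent smoothly in space. We compare both with the way $K$ meets the levels of a height function.

\subsection{Ribbonlength of knots}\label{sub1}

A \emph{flat band} $M$ of length $L$ is the quotient of the Euclidean strip $\R\times[0,1]$ by $(s,v)\mapsto(s+L,v)$ or by $(s,v)\mapsto(s+L,1-v)$. Its \emph{core} is the image of $\R\times\{1/2\}$. A \emph{rung} is a straight segment which crosses the band from one side to the other.

A \emph{folded ribbon} is a piecewise linear embedding $(F,z):M\to\R^2\times\R$ such that finitely many disjoint rungs cut $M$ into trapezoids, each of which is mapped isometrically by $F$. The map $F$ describes the flat folded strip, and $z$ only records the order of its layers. This is Kauffman's model \cite{Ka}; see \cite{DKTZ} for its formulation by polygonal diagrams. The \emph{ribbonlength} of $K$ is
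\[
\Rib(K)=\inf\{L\mid \text{the core of some folded ribbon of length $L$ has type $K$}\}.
\]

Most work on this invariant concerns the \emph{ribbonlength crossing number problem}, which goes back to Kusner (see \cite{KMRT,D}). It asks for the best exponents in
\begin{equation}\label{problem}
C\,c(K)^{a}\le \Rib(K)\le C'c(K)^{a'},
\end{equation}
where $c(K)$ is the crossing number. The following upper bounds are known.
\begin{enumerate}
\item $\Rib(K)=O(c(K)^{3/2})$ (\cite{D}), and later $\Rib(K)\le \frac52c(K)+1$ (\cite{KNY2}). See \cite{Y} for an improvement on a class of alternating links.
\item $\Rib(K)\le 2c(K)+2$ for $2$-bridge knots (\cite{KNY1}).
\item $\Rib(K)\le 2\max\{p,q\}$ for $(p,q)$-torus knots (\cite{DHLM}).
\item $\Rib(K)\le 13.86$ for all $(2,q)$-torus knots, and $\Rib(K)\le 17.59$ for all twist knots (\cite{DP}).
\end{enumerate}

By (4), the best lower exponent is $a=0$. By (1), we may take $a'=1$. To decide whether this is the best upper exponent, one needs lower bounds. To our knowledge, the only lower bounds obtained so far are constants, and it was not known whether ribbonlength is unbounded on the set of all knots.

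A related comparison appears in the work of Blair and Ozawa \cite{BO}. They place a knot in a surface, slice both by a height function, and compare the resulting Morse position of the knot with the way the knot lies in the surface. They also transfer positions of knots by height preserving reimbeddings, following Scharlemann and Schultens. We also place the knot in a surface, and take the surface to be the ribbon itself. The relevant invariant turns out to be the \emph{bridge number} $\beta(K)$, the least number of local minima of a generic height function on a knot of type $K$.

\begin{theorem}\label{lower}
Every non-trivial knot $K$ satisfies
\[
\Rib(K)\ge\frac{2\pi}{\pi+8}\,\beta(K)>0.56\,\beta(K).
\]
\end{theorem}

\begin{theorem}\label{upper}
Every knot $K$ satisfies
\[
\Rib(K)\le 2\sqrt3\,\beta(K).
\]
\end{theorem}

Theorem \ref{lower} is proved by averaging over height functions, as in Milnor's theorem on total curvature \cite{M}. This cannot be applied to the core, since a short ribbon may have arbitrarily many pleats. Instead, for each height function separately, we slide the knot inside the ribbon until every remaining minimum is forced by the edges of the ribbon. The main step is to count the forced minima.

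For Theorem \ref{upper}, we take a bridge position and shrink each level, so that all the braiding costs almost no length. The idea of hiding twists in a very fine accordion is due to Hennessey \cite{H}, and Denne and Patterson used it to prove (4). Our construction extends theirs to arbitrary bridge presentations.

The two theorems settle the remaining half of problem \eqref{problem}.

\begin{corollary}\label{exponent}
Every non-trivial knot satisfies $\Rib(K)\le\sqrt3\,(c(K)+2)$, and infinitely many knots satisfy $\Rib(K)>c(K)/6$. Hence the best upper exponent in \eqref{problem} is $a'=1$.
\end{corollary}

\begin{proof}
By \cite{BP}, $K$ has a grid diagram with at most $c(K)+2$ horizontal edges. Each of them accounts for at most one extremum of the vertical coordinate. Thus $2\beta(K)\le c(K)+2$, and Theorem \ref{upper} gives the first claim.

The connected sum of $n$ trefoils has crossing number at most $3n$ and bridge number $n+1$ (\cite{S}). Theorem \ref{lower} gives the second claim.
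\end{proof}

The $(p,q)$-torus knot has bridge number $\min\{p,q\}$ (\cite{S}). We therefore obtain the following, to be compared with (2), (3) and (4).

\begin{corollary}
Every $2$-bridge knot has ribbonlength at most $4\sqrt3<6.93$. For coprime $p,q\ge2$, the $(p,q)$-torus knot $K$ satisfies
\[
0.56\min\{p,q\}<\Rib(K)\le2\sqrt3\min\{p,q\}.
\]
\end{corollary}

\subsection{Aspect ratio of knots}

A \emph{paper band} is a smooth embedding $\Phi:M\to\R^3$ of a flat band which preserves the lengths of curves. We define the \emph{aspect ratio} of $K$ as
\[
\lambda(K)=\inf\{L\mid \text{the core of some paper band of length $L$ has type $K$}\}.
\]
Schwartz \cite{Sch} proved the conjecture of Halpern and Weaver \cite{HW} that a paper M\"obius band has length greater than $\sqrt3$. Hennessey \cite{H} showed that twisting a band many times does not force it to be long. Knotting does.

\begin{theorem}\label{paper}
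Every non-trivial knot $K$ satisfies
\[
\frac{\beta(K)}{7}<\lambda(K)\le 2\sqrt3\,\beta(K).
\]
\end{theorem}

\section{Proof of theorems}

\subsection{Proof of Theorem \ref{lower}}

When we count the local minima of a cyclic sequence, a block of equal consecutive terms is treated as one term. We use the following standard fact.

\begin{enumerate}
\item[$(*)$] For a polygon of non-trivial knot type $K$ and a non-zero linear function on $\R^3$, the cyclic sequence of values at the vertices is not constant and has at least $\beta(K)$ local minima.
\end{enumerate}

Indeed, a planar polygon is unknotted, and level edges can be tilted slightly without creating further local minima.

A \emph{ladder} of period $k\ge3$ is a pair of continuous maps $A,B:\R\to\R^2$, affine between consecutive integers, with the following properties. Translation by $k$ either preserves both maps or interchanges them, and
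\[
\ell(t)=|A(t)-B(t)|
\]
never vanishes. The points $A(i),B(i)$ with $i\in\mathbb{Z}$ are its \emph{vertices}. For an interval $J$, put
\[
\Lambda(J)=\int_J(|A'|+|B'|)\,dt,\qquad
\sigma(J)=\int_J\frac{|A'|+|B'|}{\ell}\,dt.
\]
We write $\Lambda=\Lambda([0,k])$, $\sigma=\sigma([0,k])$ and $\ell_0=\min\ell$.

For a unit vector $u\in S^1$, let $m_i^-\le m_i^+$ be the two heights $u\cdot A(i)$ and $u\cdot B(i)$. Let $\nu(u)$ be the largest $n$ for which there are integers
\[
i_1<j_1<i_2<\dots<i_n<j_n<i_{n+1}=i_1+k
\]
such that
\begin{equation}\label{witness}
m^+_{j_r}<\min\{m^-_{i_r},\,m^-_{i_{r+1}}\}\qquad(r=1,\dots,n).
\end{equation}
If there is no such $n$, we put $\nu(u)=0$.

The first lemma is a form of the taut string principle (cf.\ \cite{DK}).

\begin{lemma}\label{taut}
For each $u\in S^1$, there are points $P_i$ on the segments $[A(i),B(i)]$, $i\in\mathbb{Z}/k$, such that the cyclic sequence $u\cdot P_i$ is constant or has at most $\nu(u)$ local minima.
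\end{lemma}

\begin{proof}
Choose $p_i\in[m_i^-,m_i^+]$ minimizing $\sum_{i\in\mathbb{Z}/k}(p_{i+1}-p_i)^2$, and choose $P_i$ of height $p_i$. Suppose that the sequence is not constant. If $i$ is the first index of a locally maximal block, then the derivative of the sum with respect to $p_i$ is positive, so $p_i=m_i^-$. In the same way, $p_j=m_j^+$ at the first index $j$ of a locally minimal block. These indices alternate and satisfy \eqref{witness}.
\end{proof}

The next lemma is the heart of the lower bounds. Its second inequality is needed only for Theorem \ref{paper}.

\begin{lemma}\label{average}
For any ladder, the mean value $\bar\nu$ of $\nu$ over $S^1$ satisfies
\[
\bar\nu\le\Bigl(\frac2\pi+\frac14\Bigr)\frac{\Lambda}{\ell_0}
\qquad\text{and}\qquad
\bar\nu\le\Bigl(\frac2\pi+\frac1{\ln2}\Bigr)\sigma .
\]
\end{lemma}

\begin{proof}
The inequalities \eqref{witness} are strict, so for fixed $u$ the number $\nu(u)$ is lower semicontinuous in the vertices. The numbers $\Lambda$, $\ell_0$ and $\sigma$ are continuous in the vertices. By Fatou's lemma, we may therefore assume that the $2k$ vertices are distinct and that no three are collinear. The edges of $A$ and $B$ then cross in finitely many points.

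We call $u$ \emph{generic} if all vertices and crossing points have distinct heights. This excludes finitely many $u$, and from now on we consider only generic $u$.

\medskip
\noindent\emph{Step 1. Level segments.}
Let $Z(u)$ be the number of $t\in[0,k)$ with $u\cdot A(t)=u\cdot B(t)$. Such a $t$ is not an integer. The direction of $B-A$ turns with speed at most $(|A'|+|B'|)/\ell$, and it has two unit normals. Hence
\begin{equation}\label{level}
\int_{S^1}Z(u)\,du\le2\sigma .
\end{equation}

\medskip
\noindent\emph{Step 2. Dips.}
A \emph{$u$-dip} consists of an ordering $(X,Y)$ of the pair $\{A,B\}$, an interval $J=[s_-,s_+]$ of length less than $k$, and an integer $t\in(s_-,s_+)$, such that, with $h=u\cdot Y(t)$,
\[
u\cdot X(s_\pm)=h,\qquad u\cdot X<h\ \text{ on }(s_-,s_+),\qquad u\cdot Y\ge h\ \text{ on }J .
\]
We identify dips which differ by a period. The three points $X(s_-)$, $Y(t)$, $X(s_+)$ lie on one line perpendicular to $u$. Moreover $X(s_-)\ne X(s_+)$, since no crossing point has the height of a vertex.

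The \emph{foot} of the dip is the end $s\in\{s_-,s_+\}$ for which $X(s)$ is farther from $Y(t)$, with $s=s_+$ in case of a tie. Its \emph{radius} is $\rho=|X(s)-Y(t)|>0$.

We claim that there are at least $\nu(u)-Z(u)$ $u$-dips whose intervals are disjoint modulo $k$. Take integers as in \eqref{witness} with $n=\nu(u)$. On all but at most $Z(u)$ of the intervals $[i_r,i_{r+1}]$, we can order the pair so that $u\cdot X<u\cdot Y$ throughout. On such an interval, let $t$ be an integer at which $u\cdot Y$ attains its minimum $h$. Then $u\cdot X(t)<h$, while \eqref{witness} gives $u\cdot X>h$ at both ends. The nearest times on either side of $t$ at which $u\cdot X=h$ define a dip inside $(i_r,i_{r+1})$. This proves the claim.

\medskip
\noindent\emph{Step 3. The foot determines the direction.}
Fix the ordering $(X,Y)$ and a real number $s$. We claim that, among all $u$-dips for all generic $u$, at most one has this ordering and has foot $s=s_+$.

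For $\tau<s$, consider the set
\[
C(\tau)=\{w\in S^1\mid w\cdot X(q)\le w\cdot X(s)\le w\cdot Y(q)\ \text{ for all }q\in[\tau,s]\}.
\]
These sets are nested. Given a $u$-dip as in the claim, we have $u\in C(s_-)$. Since
\[
|X(s_-)-Y(t)|\le|X(s)-Y(t)|\quad\text{and}\quad X(s_-)\ne X(s),
\]
the vector $X(s_-)-X(s)$ is a positive multiple of $Y(t)-X(s)$. Any $w\in C(s_-)$ has non-positive product with the first vector and non-negative product with the second. Thus $w$ is perpendicular to both, and $w=\pm u$. We also have $w\cdot(Y(t)-X(t))\ge0$ and $u\cdot(Y(t)-X(t))>0$. Hence $C(s_-)=\{u\}$.

Two nested singletons coincide, so $u$ is determined by $s$. Then $s_-$ is the last time before $s$ at which $X$ has the height of $X(s)$, and $t$ is determined because the vertices have distinct heights. This proves the claim. Reversing time gives the same statement for feet $s=s_-$.

\medskip
\noindent\emph{Step 4. The sum of the radii.}
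Represent each dip so that its foot lies in $[0,k)$. Sort the dips, for all generic $u$, into finitely many groups according to the ordering $(X,Y)$, which end is the foot, the integer $t$, and which of the two unit normals of $X(s)-Y(t)$ equals $u$. Within a group, $u$ is a piecewise smooth function of the foot $s$, and
\[
\Bigl|\frac{du}{ds}\Bigr|\le\frac{|X'(s)|}{\rho}.
\]
Let $E\subset[0,k)$ be the set of feet of the group, which is semialgebraic. For any positive continuous $k$-periodic function $g$, the change of variables formula gives
\[
\int_{S^1}\ \sum_{u\text{-dips in the group}}\rho\,g(s)\ du\le\int_E|X'(s)|\,g(s)\,ds .
\]
By Step 3, the sets $E$ belonging to a fixed ordering and a fixed end are disjoint. Summing over all groups, first with $g=1$ and then with $g=1/\ell$, we obtain
\begin{equation}\label{radii}
\int_{S^1}\sum_{u\text{-dips}}\rho\ du\le2\Lambda,\qquad
\int_{S^1}\sum_{u\text{-dips}}\frac{\rho}{\ell(s)}\ du\le2\sigma .
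\end{equation}

\medskip
\noindent\emph{Step 5. A dip of small radius is long.}
For any dip and either sign, we have $|X(s_\pm)-Y(t)|\le\rho$. Hence
\begin{align*}
\ell_0\le\ell(t)&\le\rho+|X(t)-X(s_\pm)|,\\
\ell_0\le\ell(s_\pm)&\le\rho+|Y(t)-Y(s_\pm)| .
\end{align*}
The sum of these four inequalities gives $4\ell_0\le4\rho+\Lambda(J)$. Summing over the disjoint dips of Step 2, we get
\[
\nu(u)\le Z(u)+\frac1{\ell_0}\sum_{u\text{-dips}}\rho+\frac{\Lambda}{4\ell_0}.
\]
Take the mean over $S^1$, and use \eqref{level}, \eqref{radii} and $\sigma\le\Lambda/\ell_0$. This proves the first inequality.

For the second, note that $|\ell'|\le|A'|+|B'|$. Thus $\ell(q)\le\ell(s)e^{\sigma(J_q)}$, where $J_q$ is the interval between $q$ and the foot $s$. Integrating $|A'|+|B'|$ between $s$ and $t$, we find
\[
|Y(t)-Y(s)|\le\ell(s)\,(e^{\sigma(J)}-1).
\]
Since $\ell(s)\le\rho+|Y(t)-Y(s)|$, and $e^x-1\le x/\ln2$ for $0\le x\le\ln2$, it follows that
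\[
1\le\frac{\rho}{\ell(s)}+\frac{\sigma(J)}{\ln2}
\]
when $\sigma(J)\le\ln2$. This is also trivially true when $\sigma(J)>\ln 2$. Summing and taking the mean as before completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $(F,z):M\to\R^3$ be a folded ribbon of length $L$ whose core has type $K$. Let $R_1,\dots,R_k$ be the rungs cutting $M$ into trapezoids, in cyclic order. After adding rungs, we may assume $k\ge3$. Lift them to $\R\times[0,1]$, and let $A(i)$ and $B(i)$ be the images under $F$ of the lower and upper ends of the $i$-th lift. Since $F$ is isometric on each trapezoid, this defines a ladder with $\Lambda=2L$ and $\ell_0\ge1$.

Fix $u\in S^1$, and take the points of the rungs $R_i$ which correspond to the points $P_i$ of Lemma \ref{taut}. Join consecutive points by straight segments in the trapezoids. The resulting simple closed curve is isotopic in $M$ to the core, so its image under $(F,z)$ is a polygon of type $K$. The function $u\cdot F$ is affine on each of the $k$ segments. Therefore $(*)$ gives $\beta(K)\le\nu(u)$.

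This holds for every $u$. By Lemma \ref{average},
\[
\beta(K)\le\Bigl(\frac2\pi+\frac14\Bigr)2L=\frac{\pi+8}{2\pi}\,L .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

We use coordinates $(x,y,z)$. The ribbon is folded into the $xy$-plane, and $y$ serves as the height function.

The basic piece is a pleated rectangle which moves a rung along its own line by slightly more than its length. The constant $\sqrt3$ appears because a $\sqrt3\times1$ rectangle has diagonal $2$. Fix $0<\delta<1$, and put
\[
D=\sqrt{(2+\delta)^2-1}.
\]

\begin{lemma}\label{connector}
For every $\kappa>0$, there are an embedding $\Psi:[0,D]\times[0,1]\to\R^3$ and a vector $e=(\xi,\eta,\zeta)$ with the following properties.
\begin{enumerate}
\item $\Psi(0,v)=(0,v,0)$ and $\Psi(D,v)=(0,v,0)+e$, where $|\xi|<\kappa$, $\eta>1$ and $0<\zeta<\kappa$.
\item Apart from these two ends, the image lies in $\{|x|<\kappa,\ 0<z<\zeta\}$.
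\item The coordinate $z$ increases strictly along $\Psi([0,D]\times\{1/2\})$.
\item Finitely many rungs with disjoint interiors cut the rectangle into triangles. On each triangle, $\Psi$ is affine and its composition with the projection to the $xy$-plane is isometric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be a large even integer, $\gamma=(\arctan D)/n$, and $\mu>0$. For $0\le j\le n$, put
\[
W_j=(\tan j\gamma,\,1),\qquad r_j=|W_j|=\frac1{\cos j\gamma}.
\]
Thus $W_n=(D,1)$ and $r_n=2+\delta$. The segments from the origin to the points $W_j$ cut the half of the rectangle above the diagonal into $n$ triangles, each with angle $\gamma$ at the origin. We pleat this half like a fan. Put $\theta_j=0$ for even $j$ and $\theta_j=\gamma$ for odd $j$, and let
\[
V_j=(r_j\sin\theta_j,\ r_j\cos\theta_j,\ \mu j\,r_j\cos\theta_j).
\]
Define $\Psi$ on these triangles to be affine, with $\Psi(0)=0$ and $\Psi(W_j)=V_j$. Extend it to the other half by
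\[
\Psi(W_n-w)=V_n-\Psi(w).
\]
The two definitions agree on the diagonal, and (4) holds.

The triangle $0V_jV_{j+1}$ lies in the wedge $\mu jy\le z\le\mu(j+1)y$. It meets the two bounding planes only in the edges $0V_j$ and $0V_{j+1}$. Hence the first fan is embedded, lies on one side of the plane $z=\mu ny$, and meets this plane only in $0V_n$. The point reflection $P\mapsto V_n-P$ interchanges the two sides of that plane. So $\Psi$ is an embedding.

Since $r_{j+1}\cos\gamma\ge r_j$, the $z$-coordinates of $V_0,\dots,V_n$ increase strictly from $0$ to $\zeta=\mu n(2+\delta)$. The midline of the rectangle passes through the midpoints of the rungs, which gives (3). The same monotonicity gives the bounds on $z$ in (2).

Finally, $e=V_n-V_0=(0,1+\delta,\zeta)$, and $|x|\le3\gamma$ on the image. We obtain (1) and (2) by taking $n$ large and then $\mu$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
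Put $K$ in a bridge position with respect to $y$, with $b=\beta(K)$ minima. Push the arcs on each side of the bridge plane toward it along disjoint bridge disks. This gives the following description of $K$. There are two systems $\alpha_-$ and $\alpha_+$ in the $xz$-plane, each consisting of $b$ disjoint polygonal arcs, with the same set of $2b$ endpoints. The knot consists of $\alpha_-$ at one height, $\alpha_+$ at a greater height, and $2b$ segments parallel to the $y$-axis joining the endpoints.

By isotopies of the two systems fixing the endpoints, we may assume that no edge is parallel to the $z$-axis. We may also assume that, at every endpoint, $\alpha_-$ leaves toward decreasing $z$ and $\alpha_+$ leaves toward increasing $z$. Now shrink the $xz$-plane until the total length of $\alpha_-$ and $\alpha_+$ is less than $\delta$. This preserves heights and the knot type.

Choose $\kappa>0$ so that the coordinate squares of side $4\kappa$ centered at the endpoints are disjoint, and each meets $\alpha_-\cup\alpha_+$ only in the two edges at its center. Take $\Psi$ and $e$ from Lemma \ref{connector}, and let $T$ be the image of $\Psi$. Consider the union of
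\begin{enumerate}
\item the lower wall $\{(x,y,z)\mid(x,z)\in\alpha_-,\ 0\le y\le1\}$,
\item the upper wall $\{(x,y,z)\mid(x,z)\in\alpha_+,\ 0\le y\le1\}+e$, and
\item the connector $T+(x_p,0,z_p)$ for each endpoint $p=(x_p,z_p)$.
\end{enumerate}

The two walls are disjoint because $\eta>1$. Apart from its two ends, the connector at $p$ lies in the convex set
\[
U_p=\{|x-x_p|<\kappa,\ z_p<z<z_p+\zeta\}.
\]
The sets $U_p$ are disjoint. They miss both walls, by the choice of $\kappa$ and of the directions in which $\alpha_\pm$ leave $p$. Thus the union is an embedded band.

Its core crosses $U_p$ in one arc on which $z$ is strictly monotone. This arc can be straightened within $U_p$, keeping $z$ fixed. After that, a shear and a rescaling of $y$ carry the core to the knot described above. So the core has type $K$.

Give the band the metric pulled back by the projection to the $xy$-plane. The connectors are $D\times1$ rectangles, and the walls consist of rectangles of width one whose total length is less than $\delta$. Hence we have a flat band of length less than $2bD+\delta$. The rungs along which it is folded meet only on its boundary. Remove a collar of width $\varepsilon$ from the boundary, and rescale by $1/(1-2\varepsilon)$. The rungs become disjoint, and the result is a folded ribbon. Therefore
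\[
\Rib(K)\le\frac{2bD+\delta}{1-2\varepsilon}.
\]
The right-hand side tends to $2\sqrt3\,b$ as $\delta,\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{paper}}

We use the classical structure theorem for a paper band $\Phi:M\to\R^3$ (see \cite{HW,Sch}, and \cite{MS} for annuli). It says that $M$ is foliated by a continuous family of rungs, called \emph{bends}, each of which is mapped by $\Phi$ to a straight segment.

For small $\varepsilon>0$, let $M_\varepsilon$ be obtained from $M$ by removing a collar of width $\varepsilon$ from its boundary. The bends restrict to pairwise disjoint bends of $M_\varepsilon$.

\begin{lemma}\label{inscribed}
Let $R_1,\dots,R_k$ be a sufficiently fine cyclic sequence of bends of $M_\varepsilon$. For any points $P_i\in\Phi(R_i)$, the polygon $P_1\cdots P_k$ is embedded and has the knot type of the core.
\end{lemma}

\begin{proof}
The second fundamental form $II$ has determinant zero, and $II(v,v)=0$ if $v$ is tangent to a bend. Hence $II(v,\cdot)=0$, so $d\Phi$ is constant along each bend.

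For a bend $R$, let $\Pi(R)$ be the plane which contains $\Phi(R)$ and is normal to the band. The band crosses this plane perpendicularly along $R$. Thus, near $R$ in $M_\varepsilon$, the two sides of $R$ are mapped strictly to opposite sides of $\Pi(R)$. By compactness, this holds on a neighborhood whose size does not depend on $R$.

Let $Q_i$ be the trapezoid between $R_i$ and $R_{i+1}$, and let $H_i$ be the convex hull of $\Phi(Q_i)$. If the sequence is fine enough, then $H_i\cap H_{i+1}=\Phi(R_{i+1})$, and non-consecutive hulls are disjoint. For nearby trapezoids this follows by separating them with the planes $\Pi(R_j)$. For distant ones it follows from compactness and the injectivity of $\Phi$.

Join the preimages of consecutive points $P_i$ by segments in the trapezoids $Q_i$. The image of this closed curve has the type of the core. Since $d\Phi$ is nearly constant on $Q_i$, each of its $k$ arcs is strictly monotone in the direction of its chord. The linear homotopy from each arc to its chord therefore consists of embedded arcs. These lie in $H_i$ and meet $\Pi(R_i)\cup\Pi(R_{i+1})$ only in their endpoints. Together the homotopies form an isotopy to the polygon.
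\end{proof}

\begin{proof}[Proof of Theorem \ref{paper}]
We first prove the lower bound. Take a paper band of length $L$ with core of type $K$, and bends $R_i$ as in Lemma \ref{inscribed}. The ends of the segments $\Phi(R_i)$ define polygonal curves $\widetilde A,\widetilde B:\R\to\R^3$. Their total length over one period is at most $2L$. If the sequence is fine enough, then $|\widetilde A-\widetilde B|\ge1-3\varepsilon$ everywhere.

For almost every $w\in S^2$, the orthogonal projection of this pair to the plane $w^\perp$ is a ladder. By Lemmas \ref{taut} and \ref{inscribed} and by $(*)$, this ladder satisfies $\nu(u)\ge\beta(K)$ for all unit vectors $u\in w^\perp$.

The projection does not increase speeds. It multiplies the length of $\widetilde A-\widetilde B$ by $\sin\psi$, where $\psi$ is the angle between this vector and $w$. The mean of $1/\sin\psi$ over $w\in S^2$ is $\pi/2$. Hence, for some $w$, the projected ladder has $\sigma\le\pi L/(1-3\varepsilon)$. Apply the second inequality of Lemma \ref{average}, and let $\varepsilon\to0$. We get
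\[
\beta(K)\le\Bigl(2+\frac\pi{\ln2}\Bigr)L<6.54\,L .
\]

For the upper bound, we modify Lemma \ref{connector} so that $\Psi$ itself is isometric on each triangle. Fix $n$, and replace $V_j$ by $r_jd_j$, where $d_0=(0,1,0)$ and $d_j$ is a unit vector in the plane $z=\mu jy$ making angle $\gamma$ with $d_{j-1}$. For $\mu=0$, one solution is $d_j=(\sin\theta_j,\cos\theta_j,0)$. At this solution, the two circles on $S^2$ which define $d_j$ cross transversely, so it persists continuously for small $\mu>0$.

As $\mu\to0$, the $z$-coordinate of $r_jd_j$ divided by $\mu$ tends to $jr_j\cos\theta_j$. So these coordinates still increase strictly with $j$ when $\mu$ is small. The proofs of embeddedness and of (1), (2) and (3) now apply as before, with $e=V_n-V_0$ close to $(0,1+\delta,0)$.

Assemble the walls and connectors as in the proof of Theorem \ref{upper}, now with the metric induced from $\R^3$. This gives an embedded flat band of length less than $2\beta(K)D+\delta$, with core of type $K$. After trimming and rescaling as before, it consists of planar trapezoids meeting along disjoint rungs.

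Near such a rung, the band lies in an orthogonal product $\Gamma\times\R$, where $\Gamma$ is a plane curve with one corner. Inside a very small disk about the corner, replace $\Gamma$ by a smooth embedded arc of the same length which agrees with $\Gamma$ near its ends. This preserves the induced metric, embeddedness and the knot type. Doing so at every rung yields a paper band. Letting $\delta,\varepsilon\to0$, we obtain $\lambda(K)\le2\sqrt3\,\beta(K)$.
\end{proof}

\section{Remarks}

\subsection{Connected sums and satellites}

The constants in Theorems \ref{lower} and \ref{upper} differ by a factor less than $6.2$. So inequalities for the bridge number pass to ribbonlength.

Schubert \cite{S} proved that $\beta-1$ is additive under connected sum. Since $\beta-1\ge\beta/2$ for non-trivial knots, any non-trivial knots $K_1,\dots,K_n$ satisfy
\[
\Rib(K_1\#\cdots\#K_n)\ge\frac1{13}\sum_{i=1}^n\Rib(K_i).
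\]
He also proved that $\beta(K)\ge m\,\beta(J)$ if $K$ is a satellite of a non-trivial knot $J$ with wrapping number $m$. In this situation,
\[
\Rib(K)\ge\frac m7\,\Rib(J).
\]

\subsection{Trunk and representativity}

Blair and Ozawa \cite{BO} proved that the representativity $r(K)$ is at most half the trunk. For a non-trivial knot, Theorem \ref{lower} extends their inequality to the chain
\[
r(K)\le\frac{\operatorname{trunk}(K)}2\le\beta(K)<2\Rib(K).
\]
This is an analogue of Pardon's bound for representativity in terms of distortion \cite{P}.

The trunk cannot replace the bridge number in Theorem \ref{upper}, whatever the constant. A connected sum of $n$ trefoils, stacked one above another, meets every level in at most four points, while its ribbonlength grows linearly with $n$.

\subsection{The constants}

We do not claim that any of our constants is sharp. By (3) in Subsection \ref{sub1}, the $(p,p+1)$-torus knot has ribbonlength at most $2p+2$. So the best constant in Theorem \ref{lower} lies between $0.56$ and $2$. The case $p=2$ shows that the bound of Theorem \ref{upper} is not attained by the trefoil, since $6<4\sqrt3$.

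\begin{question}
Is the supremum of $\Rib(K)$ over all $2$-bridge knots equal to $4\sqrt3$?
\end{question}

\end{document}
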